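\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{df}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}

\title{Prosoluble and pro-$p$ subgroups of\\ profinite free constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
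We describe the finitely generated prosoluble subgroups of arbitrary amalgamated free products, HNN-extensions and fundamental groups of graphs of profinite groups, and extend the theorem of Pop and Zalesskii to all their prosoluble subgroups. For finitely generated pro-$p$ subgroups we prove the subgroup theorem of Bass--Serre theory. No condition is imposed on the edge groups.
\end{abstract}

\section{Introduction}

Bass--Serre theory describes every subgroup of an amalgamated free product or an HNN-extension: it is the fundamental group of a graph of its intersections with conjugates of the vertex and edge groups. This is false for closed subgroups of the corresponding profinite constructions. A basic problem of the profinite theory is to find what replaces it for natural classes of subgroups, above all for the pro-$p$ and the prosoluble ones.

For free profinite products the problem came from Galois theory and was taken up by Jarden \cite{J} and Pop \cite{P}. Guralnick and Haran \cite{GH} found exceptional prosoluble subgroups, the Frobenius groups $\widehat\Z_\pi\rtimes C$. Here $\pi$ is a non-empty set of primes, and $C\ne1$ is a finite cyclic group which, for each $\ell\in\pi$, has order dividing $\ell-1$ and acts faithfully on $\Z_\ell$. Building on Pop's work, Zalesskii showed that there are no other exceptions.

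\begin{thmA}[{\cite[Theorem 1.1]{Z}}]
Let $H$ be a prosoluble subgroup of a free profinite product, not conjugate into a free factor. Then either the intersections of $H$ with the conjugates of the factors are all pro-$p$ for one prime $p$, or $H$ is a Frobenius group $\widehat\Z_\pi\rtimes C$.
\end{thmA}

He deduced a description of the finitely generated and the second countable prosoluble subgroups of free profinite products; see also Lopes \cite{L}. For general graphs of groups, descriptions have been obtained under the hypothesis of acylindricity. Wilton and Zalesskii \cite{WZ1,WZ2} proved that a finitely generated pro-$p$ group acting acylindrically on a profinite tree is a free pro-$p$ product of vertex stabilizers and a free pro-$p$ group. Lopes and Zalesskii \cite[Theorem F]{LZ1} proved that a finitely generated prosoluble subgroup of the fundamental group of an acylindrical finite graph of profinite groups embeds in a free profinite product.

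The purpose of this paper is to treat all free constructions. The fundamental group of any graph of profinite groups acts on a simply connected profinite graph \cite[Theorem 6.3.5]{R}, and the stabilizers $H_v$, $H_e$ in a subgroup $H$ are its intersections with the conjugates of the vertex and edge groups. We therefore state the results for groups acting on such graphs.

If $H$ fixes no vertex, then it has a largest normal subgroup $K$ that fixes a vertex, namely the kernel of its action on the minimal invariant subtree. We keep this notation throughout and put
$$\ov H=H/K,\qquad \ov H_v=H_vK/K.$$
Nothing can be said about $K$ itself, since any extension of $\ov H$ acts on the same subtree. Our first result is that Theorem A holds in complete generality.

\begin{theo}\label{general}
Let $H$ be a prosoluble group acting on a simply connected profinite graph without a fixed vertex. Then either all $\ov H_v$ are pro-$p$ for one prime $p$, or $\ov H$ is a Frobenius group $\widehat\Z_\pi\rtimes C$.
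\end{theo}

For finitely generated groups much more is true: after factoring out one edge stabilizer, the amalgamation disappears. Relative projectivity is recalled in Definition \ref{def proj}, and $d(H)$ is the minimal number of generators of $H$.

\begin{theo}\label{fg}
Let $H$ be a finitely generated prosoluble group acting on a simply connected profinite graph without a fixed vertex. Then $K$ is the stabilizer of an edge, and $\ov H$ has proper subgroups $A_1,\dots,A_r$, $r\ge0$, with the following properties.
\begin{enumerate}[(i)]
\item Every non-trivial $\ov H_v$ is conjugate into some $A_i$.
\item $\ov H$ is projective relative to $A_1,\dots,A_r$. In particular, it embeds as a retract in a free profinite product $A_1\amalg\dots\amalg A_r\amalg F$, with $F$ free of finite rank, so that each $A_i$ is conjugate to the corresponding factor.
\item Either the $A_i$ are pro-$p$ for one prime $p$ and $\sum_i d(A_i)\le d(H)$, or $\ov H=\widehat\Z_\pi\rtimes C$ is Frobenius, $r=1$ and $A_1=C$.
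\end{enumerate}
\end{theo}

Thus the finitely generated prosoluble groups that admit such an action are exactly those which map onto an infinite prosoluble subgroup of a free profinite product, not conjugate into a factor, and these are described in \cite{Z}. We also obtain accessibility, proved in the acylindrical case in \cite[Theorem G]{LZ1}.

\begin{coro}\label{access}
A finitely generated prosoluble group $H\neq1$ acting on a simply connected profinite graph has at most $d(H)$ conjugacy classes of maximal vertex stabilizers.
\end{coro}

For finitely generated pro-$p$ groups the subgroup theorem of Bass--Serre theory holds in full. We write $\amalg^p$ and $\amalg^s$ for free pro-$p$ and free prosoluble products.

\begin{theo}\label{prop}
Let $H$ be a finitely generated pro-$p$ group acting on a profinite tree $T$.
\begin{enumerate}[(i)]
\item If $H$ fixes no vertex, then $K$ is the stabilizer of an edge and
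$$\ov H=A_1\amalg^p\dots\amalg^pA_r\amalg^pF,$$
where $F$ is free pro-$p$, the $A_i$ are proper subgroups, and every non-trivial $\ov H_v$ is conjugate into some $A_i$. In particular, $\ov H$ is $\Z_p$ or a non-trivial free pro-$p$ product.
\item $H$ is the fundamental pro-$p$ group of a finite graph of groups with at most $d(H)$ edges, whose vertex and edge groups are stabilizers of vertices and edges of $T$. Every vertex stabilizer is conjugate into a vertex group.
\end{enumerate}
\end{theo}

It matters here that $T$ is a tree at all primes. For pro-$p$ trees both parts are false: every proper pro-$p$ amalgam acts on one, and there are inaccessible finitely generated pro-$p$ groups \cite{W}. For such trees Chatzidakis and Zalesskii \cite{CZ} obtain a finite graph of groups when the maximal vertex stabilizers are assumed to form finitely many conjugacy classes.

As an application, let $\calK_p$ be the smallest class of pro-$p$ groups that contains $1$ and $\Z_p$, is closed under finite free pro-$p$ products, and contains a pro-$p$ group whenever it contains its quotient by a finite normal subgroup.

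\begin{coro}\label{vfree}
A finitely generated pro-$p$ group embeds in the profinite completion of a finitely generated virtually free group if and only if it belongs to $\calK_p$. A finitely generated prosoluble group does so if and only if its quotient by some finite normal subgroup is either a Frobenius group $\widehat\Z_\pi\rtimes C$, or a subgroup of $A_1\amalg^s\dots\amalg^sA_r\amalg^sF$ with $A_1,\dots,A_r\in\calK_p$ for one prime $p$ and $F$ free prosoluble of finite rank.
\end{coro}

All these results come from an alternative in which solubility plays no part. A profinite group is \emph{large} if an open subgroup maps onto a non-abelian free profinite group.

\begin{theo}\label{alt}
Let $H$ be a finitely generated profinite group acting on a simply connected profinite graph without a fixed vertex. Then $H$ is large, or both of the following hold.
\begin{enumerate}[(i)]
\item $K$ is the stabilizer of an edge of the minimal invariant subtree.
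\item Every open normal subgroup of $\ov H$ contains a normal subgroup $N$ of $\ov H$ such that $\ov H/N$ is infinite and is projective relative to finitely many non-trivial subgroups of infinite index. The image of each $\ov H_v$ is trivial or conjugate into one of them.
\end{enumerate}
\end{theo}

For groups without non-abelian free pro-$p$ subgroups, the structure of $\ov H$ was found by Zalesskii in \cite{Z90}. Our last theorem was obtained by Lopes and Zalesskii \cite{LZ2} for free products and finite edge groups, and for finitely generated subgroups of acylindrical graphs of groups under a hypothesis on virtual retracts.

\begin{theo}\label{primes}
Let $H$ be a profinite group acting on a simply connected profinite graph without a fixed vertex. If some finite group is not a quotient of any subgroup of $H$, then there is a finite set of primes $\pi$ such that all $\ov H_v$ are pro-$\pi$.
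\end{theo}

As in \cite{HZZ,WZ1,LZ1}, we approximate an action by actions with finite stabilizers and study the subgraph on which the stabilizers are non-trivial. Without acylindricity, finite paths give no control over this subgraph. The new ingredient is Proposition \ref{key}, which shows that it is nevertheless a proper subgraph. If it were not, we could map an open subgroup of $H$ to a free profinite product of two finite cyclic groups so that the image is the closure of a \emph{discrete} subgroup, and this would make $H$ large.

Subgroups of profinite groups are closed, maps and actions are continuous, and generation is topological, except where abstract groups are mentioned explicitly.

\section{Simply connected graphs}

Let $\C$ be a non-trivial class of finite groups closed under subgroups, quotients and extensions. We need two cases: the class of all finite groups, for which the prefix $\C$ is omitted, and the class $\calS$ of finite soluble groups. Our reference for profinite graphs is \cite{R}.

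A profinite graph is a profinite space $T$ with a closed set of vertices $V(T)$ and two retractions $d_0,d_1\colon T\to V(T)$. The set of edges $E(T)=T\setminus V(T)$ need not be closed. Subgraphs are closed. A non-empty graph $T$ is connected if every map $f$ from $V(T)$ to a profinite space with $fd_0=fd_1$ is constant; equivalently, $T$ is not a disjoint union of two non-empty subgraphs. The connected components of a graph form a profinite space. A connected graph $T$ is \emph{$\C$-simply connected} if, whenever a pro-$\C$ group $N$ acts freely on a graph $\wt T$ with $N\backslash\wt T=T$, each component of $\wt T$ maps isomorphically onto $T$. The profinite trees are exactly the $\calS$-simply connected graphs \cite[Section 3.10]{R}.

Recall that a free action of a profinite group $H$ on a profinite space $Z$ has a closed transversal $R$, so that $Z\cong H\times R$ \cite[Lemma 5.6.5]{RZ}.

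Whenever $T$ appears in Sections 2--4, it is a $\C$-simply connected graph on which a pro-$\C$ group $H$ acts on the left.

\begin{prop}[{\cite[2.4.12, 3.7.3, 3.9.1, 3.9.2, 3.10.2, 4.1.5, 4.1.8]{R}}]\label{facts}\leavevmode
\begin{enumerate}[(a)]
\item The following are $\C$-simply connected: a connected subgraph of $T$; the graph obtained from $T$ by collapsing each component of a subgraph to a vertex; the quotient of $T$ by a subgroup of $H$ that is generated by its vertex stabilizers.
\item The fixed subgraph $T^H$ is empty or connected. It is non-empty if $H$ is finite.
\item $T$ contains a minimal $H$-invariant connected subgraph. If this is not a single vertex, then it is the only one.
\end{enumerate}
\end{prop}

We call the action \emph{irreducible} if $T$ is not a single vertex and has no proper invariant connected subgraph. Then $H$ is infinite. We call the action \emph{virtually free} if an open subgroup acts freely. Note that for every open subgroup $W$ of $H$ the set $\{m\in T\mid H_m\le W\}$ is open.

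\begin{lemma}\label{normal}
Suppose that $H$ fixes no vertex. Let $D$ be the minimal invariant connected subgraph and $K$ the kernel of the action on $D$.
\begin{enumerate}[(a)]
\item A subgroup of $H$ that fixes a vertex of $T$ fixes a vertex of $D$.
\item A normal subgroup $N\not\le K$ fixes no vertex of $T$ and acts irreducibly on $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Proposition \ref{facts}(c), a minimal connected subgraph of $D$ invariant under this subgroup is a single vertex.

(b) If $T^N$ were non-empty, it would be connected and $H$-invariant, and so would contain $D$. Hence $N$ has a unique minimal invariant connected subgraph. It lies in $D$ and is $H$-invariant, so it is $D$.
\end{proof}

Thus, on replacing $H$ by $\ov H$ and $T$ by $D$, we may assume in the proofs of Theorems \ref{general}, \ref{fg}, \ref{prop}(i), \ref{alt} and \ref{primes} that the action is faithful and irreducible.

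\begin{lemma}\label{approx}
Suppose that the action is faithful and irreducible. Let $W$ be an open normal subgroup and $S$ a finite subset of $H$. There are a finitely generated subgroup $L\supseteq S$ with $LW=H$, a normal subgroup $N\le W$ of $L$, and a $\C$-simply connected graph $T'$ such that
\begin{enumerate}[(a)]
\item $L/N$ acts on $T'$ faithfully, irreducibly and virtually freely;
\item the image of each $L_v$, $v\in V(T)$, in $L/N$ is finite;
\item the stabilizer in $L/N$ of a vertex (edge) of $T'$ is the image of the stabilizer in $L$ of a vertex (edge) of $T$.
\end{enumerate}
In particular, if $H$ is finitely generated, we can take $L=H$.
\end{lemma}

\begin{proof}
We may assume $W\ne H$. For a finitely generated subgroup $L$ and an open normal subgroup $U$ of $H$ put
$$Z(L,U)=\{(g,v)\in(H\setminus W)\times V(T)\mid g^hv\in Uv\text{ for all }h\in L\}.$$
These compact sets form a filtered family. If $(g,v)$ belonged to all of them, the normal closure of $g$ would fix $v$, contrary to Lemma \ref{normal}. So $Z(L,U)$ is empty for some $L$ and $U$, and we can enlarge $L$ so that $S\subseteq L$ and $LW=H$.

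Let $\wt U$ be generated by the groups $U\cap L_v$. Then $L$ acts on the $\C$-simply connected graph $\wt U\backslash T$, the stabilizer of $\wt Um$ is $L_m\wt U$, and $(U\cap L)/\wt U$ acts freely. Since $Z(L,U)$ is empty, every normal subgroup of $L$ fixing a vertex of $\wt U\backslash T$ lies in $W$. In particular $L$ fixes no vertex. Take for $T'$ the minimal $L$-invariant connected subgraph of $\wt U\backslash T$ and for $N$ the kernel of the action on it.
\end{proof}

\begin{lemma}\label{primitive}
Let $B$ be a pro-$\C$ group and $\omega\colon T\to B$ a map with $\omega(V(T))=1$. There is a map $f\colon V(T)\to B$, unique up to left multiplication by a constant, such that
$$f(d_1m)=f(d_0m)\,\omega(m)\qquad(m\in T).$$
If $\omega$ is invariant under a subgroup $U$ of $H$, there is a homomorphism $\rho\colon U\to B$ with $f(uv)=\rho(u)f(v)$ for all $u\in U$, $v\in V(T)$.
\end{lemma}

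\begin{proof}
Make $B\times T$ a graph by $d_0(b,m)=(b,d_0m)$ and $d_1(b,m)=(b\,\omega(m),d_1m)$. Then $B$ acts freely with quotient $T$, and the vertices of any component are the pairs $(f(v),v)$ for a map $f$ as required. Uniqueness follows from connectedness. Applied to $v\mapsto f(uv)$, it gives $\rho$.
\end{proof}

We call $f$ a \emph{primitive} of $\omega$. For $B=\F_\ell$ the homomorphism $\rho$ depends only on $\omega$, and does so linearly. By a \emph{clopen set of edges} we mean a clopen subset of $T$ contained in $E(T)$. If $\omega$ is the characteristic function $1_E$ of a $U$-invariant clopen set of edges $E$, we denote $\rho$ by $\chi_{U,E}\in\Hom(U,\F_\ell)$.

\section{Relatively projective groups}

Relative projectivity was introduced by Haran \cite{H}. We need it only for finitely many conjugacy classes of subgroups. In the terminology of \cite[Section 4]{Z}, the next definition says that the pile formed by $H$ and the disjoint union of the coset spaces of the $A_i$ is $\C$-projective. Given an epimorphism $\wt H\to H$, a \emph{lift} of $A\le H$ is a subgroup of $\wt H$ that is mapped isomorphically onto $A$.

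\begin{df}\label{def proj}
A pro-$\C$ group $H$ is \emph{$\C$-projective relative to} subgroups $A_1,\dots,A_r$ if, for every epimorphism $\wt H\to H$ with kernel $N\in\C$ and all lifts $\wt A_i$ of the $A_i$, there is a lift of $H$ containing an $N$-conjugate of each $\wt A_i$.
\end{df}

Taking $\wt H=H\times N$, we see that such a group has the following property.
\begin{itemize}
\item[$(*)$] Given homomorphisms $\varphi_i\colon A_i\to N$, $N\in\C$, there is a homomorphism $H\to N$ whose restriction to each $A_i$ is conjugate to $\varphi_i$.
\end{itemize}
The next lemma is known (cf.\ \cite[Section 4]{Z}).

\begin{lemma}\label{retract}
Let $H$ be finitely generated and $\C$-projective relative to $A_1,\dots,A_r$.
\begin{enumerate}[(a)]
\item Let $G$ be the free pro-$\C$ product of the $A_i$ and a free pro-$\C$ group $F$. Every epimorphism $G\to H$ extending the inclusions of the $A_i$ has a section that maps each $A_i$ onto a conjugate of the corresponding factor.
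\item If all $A_i$ are pro-$p$, then $\sum_id(A_i)\le d(H)$.
\item If $H$ is pro-$p$, then $H=A_1\amalg^p\dots\amalg^pA_r\amalg^pF$ with $F$ free pro-$p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $M$ be the kernel. For $W$ open and normal in $G$, consider the sections $H\to G/(M\cap W)$ together with $r$ elements of $M/(M\cap W)$ conjugating the images of the $A_i$ to the images of the factors. These data form a non-empty finite set. Take a point of the inverse limit of these sets.

(b) By $(*)$, the map $\Hom(H,\F_p)\to\bigoplus_i\Hom(A_i,\F_p)$ is onto.

(c) By this surjectivity we can choose $F$ and an epimorphism $A_1\amalg^p\dots\amalg^pA_r\amalg^pF\to H$ that is an isomorphism on Frattini quotients. It has a section by (a), applied to the class of $p$-groups, and this section is onto.
\end{proof}

\begin{lemma}\label{limit}
Let $H$ be a finitely generated pro-$\C$ group, $W_1\ge W_2\ge\cdots$ open normal subgroups with trivial intersection, and $N_n\le W_n$ normal subgroups of $H$. Fix a prime $p$. Suppose that each $H/N_n$ is $\C$-projective relative to proper non-trivial pro-$p$ subgroups $P_{n,1}/N_n,\dots,P_{n,r_n}/N_n$. Then $H$ is $\C$-projective relative to proper pro-$p$ subgroups $A_1,\dots,A_r$ with the following property: a subgroup of $H$ that is conjugate into one of the $P_{n,i}$ for all large $n$ is conjugate into one of the $A_i$.
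\end{lemma}

\begin{proof}
We have $r_n\le d(H)$ by Lemma \ref{retract}(b). After passing to a subsequence, $r_n=r$ and the image of $P_{n,i}$ in each finite quotient of $H$ is eventually constant. So there are subgroups $A_i$ such that, for each open normal $W$, we have $P_{n,i}W=A_iW$ for all large $n$. They are pro-$p$, and the last assertion follows by passing to a convergent sequence of conjugating elements. If $A_i=H$, then $H$ is pro-$p$ and we can take for $W$ its Frattini subgroup. This gives $P_{n,i}=H$, which is excluded.

Let $\wt H$, $N$, $\wt A_i$ be as in Definition \ref{def proj}. Choose an open normal subgroup $\wt W$ of $\wt H$ such that $\wt W$ and all $\wt W\wt A_i$ meet $N$ trivially, and let $W$ be its image. For large $n$, the group $N_n$ has a lift $\wt N_n\le\wt W$, which is normal in $\wt H$, and $P_{n,i}$ has a lift $\wt P_{n,i}\le\wt W\wt A_i$. Apply the hypothesis to $\wt H/\wt N_n\to H/N_n$. It gives a lift $H'$ of $H$ and $\nu_i\in N$ with $\wt P_{n,i}^{\,\nu_i}\le H'$. As $H$ is finitely generated, it has finitely many lifts, so the same $H'$ and $\nu_i$ serve for infinitely many $n$. The image in $H$ of $H'\cap(\wt W\wt A_i)^{\nu_i}$ is then an open subgroup containing infinitely many $P_{n,i}$, and so it contains $A_i$. Hence $\wt A_i^{\,\nu_i}\le H'$.
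\end{proof}

The following lemma is a form of the fact that actions with trivial edge stabilizers give relatively projective groups; see \cite[Theorem 4.1]{Z22} and \cite[Proposition 2.14]{L}.

\begin{lemma}\label{lifting}
Let $\Sigma$ be an $H$-invariant subgraph of $T$, possibly empty, outside which $H$ acts freely, and let $X$ be its space of components. Let $\wt H\to H$ be an epimorphism with kernel $N\in\C$, let $\wt Y$ be a non-empty finite $\wt H$-set on which $N$ acts freely, and put $Y=N\backslash\wt Y$. For every $H$-map $\theta\colon X\to Y$ there are a lift $H'$ of $H$ and an $H'$-map $\wt\theta\colon X\to\wt Y$ covering $\theta$.
\end{lemma}

\begin{proof}
Regard $\theta$ as a map on $V(\Sigma)$ and extend it continuously to $V(T)$. The vertices $v$ with $\theta(hv)=h\theta(v)$ for all $h\in H$ form an invariant clopen set containing $V(\Sigma)$. On its complement $H$ acts freely, so using a closed transversal we can redefine $\theta$ there to make it equivariant on $V(T)$.

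Now $E=\{m\in T\mid\theta(d_0m)\ne\theta(d_1m)\}$ is an invariant clopen set of edges disjoint from $\Sigma$, so $E\cong H\times R$. Choose a set-theoretic section $\sigma\colon Y\to\wt Y$ and put
$$\wt T=\{(m,y)\in(T\setminus E)\times\wt Y\mid\theta(d_0m)=Ny\}\ \sqcup\ (\wt H\times R).$$
The group $\wt H$ acts diagonally on the first part and by left multiplication on the second. Define $d_i(m,y)=(d_im,y)$ on the first part and $d_i(h,e)=h\cdot(d_ie,\sigma\theta(d_ie))$ on the second. Then $\wt T$ is an $\wt H$-graph on which $N$ acts freely with quotient $T$. Its components are copies of $T$, permuted simply transitively by $N$. The stabilizer $H'$ of one of them is a lift of $H$. On the copy of $\Sigma$ in that component, the coordinate $y$ is constant along edges and so defines $\wt\theta$.
\end{proof}

\begin{coro}\label{action proj}
If, in Lemma \ref{lifting}, $H$ has finitely many orbits on $X$, with representatives $x_1,\dots,x_r$, then $H$ is $\C$-projective relative to the stabilizers $A_i=H_{x_i}$.
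\end{coro}

\begin{proof}
Given lifts $\wt A_i$, choose $\wt W$ and $W$ as in the proof of Lemma \ref{limit}. Let $\wt Y$ be the disjoint union of $\wt H/\wt W$ and the sets $\wt H/\wt W\wt A_i$, and put $\theta(hx_i)=hWA_i$. Then $\wt\theta(x_i)=\nu_i\wt W\wt A_i$ with $\nu_i\in N$. The lift of $A_i$ contained in $H'$ fixes this point. So it lies in $\nu_i\wt W\wt A_i\nu_i^{-1}$, and therefore equals $\nu_i\wt A_i\nu_i^{-1}$.
\end{proof}

\section{Virtually free actions}

Until the proof of Theorem \ref{alt}, we assume in this section that an open normal subgroup $U$ of $H$ acts freely on $T$. Then the stabilizers are finite and
$$\Sigma=\{m\in T\mid H_m\ne1\}=\{m\in T\mid H_m\not\le U\}$$
is a subgraph. Let $X$ be its space of components. A pro-$\C$ group is \emph{$\C$-large} if an open subgroup maps onto a non-abelian free pro-$\C$ group.

\begin{lemma}\label{classes}
If $H$ is finitely generated, it has finitely many conjugacy classes of subgroups of prime order, and finitely many orbits on $X$.
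\end{lemma}

\begin{proof}
Each component of $\Sigma$ contains $T^P$ for some $P$ of prime order, so the second assertion follows from the first. The group $U$ is torsion free, and only finitely many subgroups of $H$ contain it. So we may assume that $U$ is the kernel of an epimorphism $\varepsilon\colon H\to\F_p$.

For $m\in\Sigma$ let $g_m$ be the unique element of $H_m$ with $\varepsilon(g_m)=1$. The map $m\mapsto g_m$ has closed graph and is constant along edges, so it induces a map $x\mapsto g_x$ on $X$. Every subgroup of order $p$ is generated by some $g_x$. Suppose that $g_{x_1},\dots,g_{x_n}$ are pairwise non-conjugate, and let $c_1,\dots,c_n\in\F_p$. There is a continuous class function $\lambda\colon H\to\F_p$ with $\lambda(g_{x_i})=c_i$. Let $\wt H=H\times\F_p$ act on $\wt Y=\F_p^2$ by
$$(h,a)(c,t)=(c,\ t+a-c\,\varepsilon(h)),$$
and apply Lemma \ref{lifting} to $\theta(x)=\lambda(g_x)$. The lift $H'$ is the graph of a homomorphism $\chi\colon H\to\F_p$. Since $g_{x_i}$ fixes $x_i$, we get $\chi(g_{x_i})=c_i$. As the $c_i$ were arbitrary, $n\le d(H)$.
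\end{proof}

The next fact goes back to Ribes and Zalesskii \cite{RZ94}.

\begin{lemma}\label{closure}
Let $\Phi$ be an abstract free group of finite rank and $\Phi_0$ a finitely generated subgroup. The closure of $\Phi_0$ in the pro-$\C$ completion of $\Phi$ is a free pro-$\C$ group.
\end{lemma}

\begin{proof}
Let $\Phi_1$ be the intersection of the subgroups $W\ge\Phi_0$ that are open in the pro-$\C$ topology of $\Phi$. The generators of $\Phi_0$ trace out a finite subgraph $\Gamma$ of the Schreier graph of $\Phi_1$, and $\Gamma$ embeds in the Schreier graph of some $W$. So $\pi_1(\Gamma)$ is a free factor of $W$ lying between $\Phi_0$ and $\Phi_1$, and it has the same closure as $\Phi_0$. The topology induced on $W$ is its own pro-$\C$ topology \cite[Lemma 3.1.4]{RZ}, and the same then holds for a free factor of $W$.
\end{proof}

We say that $m,m'\in T$ are \emph{linked} if $H_m\cap H_{m'}\neq1$. The linked pairs form a closed subset of $T\times T$, because $H\setminus U$ is compact.

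\begin{lemma}\label{two sets}
Suppose that the action is faithful and irreducible. Let $U_0$ be an open subgroup of $U$ and $\ell$ a prime with $\Hom(U_0,\F_\ell)\ne0$. There are an open subgroup $U_1\le U_0$ and $U_1$-invariant clopen sets of edges $E_1,E_2$ such that no edge of $E_1$ is linked to an edge of $E_2$, and $\chi_{U_1,E_1}$, $\chi_{U_1,E_2}$ are non-zero. If $\dim\Hom(U_0,\F_\ell)\ge2$, they can be made linearly independent.
\end{lemma}

\begin{proof}
First, for any $m,m'\in T$ there is $u\in U_0$ such that $m$ and $um'$ are not linked. Otherwise $U_0$ is covered by the finitely many closed sets $\{u\mid um'\in T^g\}$, $1\ne g\in H_m$. One of them contains a coset $Wu$ of an open normal subgroup $W$ of $H$. The $W$-conjugates of the corresponding $g$ all fix $um'$, so their common fixed subgraph is connected and $W$-invariant. It equals $T$ by Lemma \ref{normal}(b), contrary to faithfulness.

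Write $T=U_0R\cong U_0\times R$. For a clopen subset $O$ of $R$ consisting of edges, put $\psi_O=\chi_{U_0,U_0O}$. This is additive in $O$. The $\psi_O$ span $\Hom(U_0,\F_\ell)$. Indeed, given $\psi$, put $f(um)=\psi(u)$ for $u\in U_0$, $m\in R$. Then $fd_1-fd_0$ is a linear combination of functions $1_{U_0O}$, with primitive $f$ and associated homomorphism $\psi$.

Let $\beta$ be the exterior product on $\Hom(U_0,\F_\ell)$ if this space has dimension at least $2$, and the tensor product otherwise. Choose $O_1,O_2$ with $\beta(\psi_{O_1},\psi_{O_2})\ne0$. By the first paragraph, each point of $O_1\times O_2$ has a neighbourhood $O_1'\times O_2'$ with the following property: for some $u\in U_0$ and some open normal subgroup $U_1$ of $U_0$, no point of $U_1O_1'$ is linked to a point of $U_1uO_2'$. By compactness there are finite clopen partitions of $O_1$ and $O_2$ such that every product of two parts has this property. Since $\beta$ is bilinear, we can replace $O_1,O_2$ by suitable parts and assume that $O_1\times O_2$ has it. Put $E_1=U_1O_1$ and $E_2=U_1uO_2$.

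Suppose that $a_1\chi_{U_1,E_1}+a_2\chi_{U_1,E_2}=0$. Then a primitive $f$ of $a_11_{E_1}+a_21_{E_2}$ is $U_1$-invariant, and $v\mapsto\sum_{g\in U_0/U_1}f(gv)$ is a $U_0$-invariant primitive of $a_11_{U_0O_1}+a_21_{U_0O_2}$. Hence $a_1\psi_{O_1}+a_2\psi_{O_2}=0$. Both assertions follow.
\end{proof}

\begin{prop}\label{key}
Suppose that $H$ is finitely generated and acts faithfully and irreducibly. If $\Sigma=T$, then $H$ is $\C$-large.
\end{prop}

\begin{proof}
Choose an open subgroup $U_0\le U$ and a prime $\ell$ such that $\Hom(U_0,\F_\ell)$ is non-zero and, if possible, of dimension at least $2$. Take $U_1,E_1,E_2$ from Lemma \ref{two sets}. Every point is linked to itself, so $E_1$ and $E_2$ are disjoint.

Let $\Lambda=\langle y_1\rangle*\langle y_2\rangle$ be the abstract free product of two cyclic groups of order $\ell^2$. Its commutator subgroup $\Phi$ is free of index $\ell^4$. So $\Lambda$ embeds in its pro-$\C$ completion $B$, and the closure of $\Phi$ in $B$ is the pro-$\C$ completion of $\Phi$. Define $\omega\colon T\to B$ to be $y_i$ on $E_i$ and $1$ elsewhere. Let $f$ be a primitive, to be normalized below, and $\rho\colon U_1\to B$ the associated homomorphism. The composite of $\rho$ with the natural map $B\to\F_\ell^2$ is $(\chi_{U_1,E_1},\chi_{U_1,E_2})$.

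\medskip
\emph{Claim. $\rho(U_1)$ is the closure of a finitely generated subgroup $\Lambda_0$ of $\Lambda$.}

\medskip
Since $\Sigma=T$, the connected subgraphs $T^P$, with $P$ of prime order, cover $T$. By Lemma \ref{classes} they form finitely many $U_1$-orbits. As $T$ is connected, we can order these orbits and choose representatives $D_1,\dots,D_n$ so that each $D_j$, $j>1$, shares a vertex with $D_1\cup\dots\cup D_{j-1}$. Put $D=\bigcup_jD_j$, so that $T=U_1D$, and normalize $f$ to be $1$ at a vertex of $D_1$.

Any two points of $D_j$ are linked, so $D_j$ misses $E_1$ or $E_2$. Thus $\omega(D_j)\subseteq\langle y_i\rangle$ for some $i$. The map $v\mapsto f(v)\langle y_i\rangle$ is then constant along the edges of $D_j$, and hence constant on $V(D_j)$. By induction on $j$, the set $Q=f(V(D))$ is a finite subset of $\Lambda$.

The elements $u\in U_1$ with $uD\cap D\ne\emptyset$ generate $U_1$. Indeed, if an open subgroup $W$ of $U_1$ contains them all, then $WD$ and $(U_1\setminus W)D$ are disjoint subgraphs covering $T$, so $W=U_1$. For each such $u$ there are vertices $v,v'$ of $D$ with $uv=v'$, and $\rho(u)=f(v')f(v)^{-1}$ lies in the finite set $QQ^{-1}\subseteq\Lambda$. This proves the claim.

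\medskip
Suppose first that $\dim\Hom(U_0,\F_\ell)\ge2$. Then $\Lambda_0$ maps onto $\F_\ell^2$, and hence onto $\Lambda/\Phi\cong(\Z/\ell^2\Z)^2$. By the Kurosh theorem, a virtually cyclic subgroup of $\Lambda$ is cyclic or infinite dihedral, and has no such quotient. So $\Lambda_0\cap\Phi$ is a finitely generated non-abelian free group. Its closure is open in $\rho(U_1)$ and is free pro-$\C$ by Lemma \ref{closure}. Thus $H$ is $\C$-large.

It remains to exclude the case where no such choice of $U_0$ and $\ell$ is possible. Then all Sylow subgroups of $U$ are procyclic. Since both $\chi_{U_1,E_i}$ are non-zero, $\Lambda_0$ is not conjugate into a factor of $\Lambda$, so it is infinite. By Lemma \ref{closure} an open subgroup of $U$ maps onto $\prod_q\Z_q$, where $q$ runs over the primes involved in $\C$. Comparing Sylow subgroups shows that this map is an isomorphism. So for the least such prime $q$ the group $H$ has a normal subgroup $Z\cong\Z_q$.

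If $g$ fixes a vertex and centralizes $Z$, then $T^g$ is $Z$-invariant, and $g=1$ by Lemma \ref{normal}(b). So every stabilizer is a non-trivial group in $\C$ that embeds in $\Aut(\Z_q)$. For odd $q$ its order would divide $q-1$, contrary to the choice of $q$. Hence $q=2$ and all stabilizers have order $2$. The generator of $H_m$ now depends continuously on $m$ and is constant along edges. It is therefore constant, contrary to faithfulness.
\end{proof}

\begin{coro}\label{vf}
Suppose that $H$ is finitely generated, is not $\C$-large, and acts faithfully and irreducibly. Then some edge has trivial stabilizer. Moreover, $H$ is $\C$-projective relative to the stabilizers $A_1,\dots,A_r$ of representatives of its orbits on $X$. These are non-trivial and of infinite index, and every non-trivial finite subgroup of $H$ is conjugate into one of them.
\end{coro}

\begin{proof}
By Proposition \ref{key}, the open set $T\setminus\Sigma$ is non-empty. If it contained no edge, it would consist of vertices incident with no edge. Its clopen subsets would then be subgraphs with a subgraph as complement, which is impossible as $T$ is connected and not a single vertex.

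Relative projectivity follows from Lemma \ref{classes} and Corollary \ref{action proj}. A non-trivial finite subgroup fixes a vertex of $\Sigma$, and hence its component; for the same reason $A_i\ne1$. Finally, by Lemma \ref{normal}(b) no open subgroup preserves a component of $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alt}]
We prove it for any $\C$, that is, for a pro-$\C$ group acting on a $\C$-simply connected graph, with $\C$-large and $\C$-projective in place of large and projective. We may assume that the action is faithful and irreducible and that $H$ is not $\C$-large. Part (ii) follows from Lemma \ref{approx} and Corollary \ref{vf}. These also show that, in any faithful irreducible action of $H$, every open normal subgroup contains the stabilizer of an edge.

To prove (i), take open normal subgroups $W_1\ge W_2\ge\cdots$ with trivial intersection. Starting from $T_0=T$, we construct $\C$-simply connected graphs $T_n$ on which $H$ acts faithfully and irreducibly, with $E(T_n)$ an $H$-subspace of $E(T_{n-1})$. The edges $e$ of $T_{n-1}$ with $H_e\le W_n$ form a non-empty invariant open set. It contains a non-empty invariant clopen set of edges $F_n$. Collapse each component of $T_{n-1}\setminus F_n$ to a vertex. By irreducibility no component is invariant, so $H$ fixes no vertex of the resulting graph. Let $T_n$ be its minimal invariant connected subgraph. The kernel of the action on $T_n$ fixes an edge of $T$, so it is trivial by Lemma \ref{normal}(b).

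The non-empty compact sets $F_n\subseteq E(T)$ decrease, and an edge in their intersection has trivial stabilizer.
\end{proof}

\section{Prosoluble subgroups}

In this section $\C$ is the class of all finite groups.

\begin{lemma}\label{frob}
Let $H$ be a non-abelian profinite group acting faithfully and irreducibly on a simply connected graph $T$. Suppose that every finite quotient of $H$ is a quotient of a Frobenius group of the form $\widehat\Z_\pi\rtimes C$. Then $H$ is itself such a group, $H$ is projective relative to $C$, and every vertex stabilizer is conjugate into $C$.
\end{lemma}

\begin{proof}
A normal subgroup of $\widehat\Z_\pi\rtimes C$ either lies in $\widehat\Z_\pi$ or contains it. So every non-abelian finite quotient of $H$ is a Frobenius group with cyclic kernel and cyclic complement, and the epimorphisms between these quotients are isomorphisms on complements. In the limit, $H=Z\rtimes C$, where $Z$ is procyclic and $C$ is finite cyclic, of order dividing $\ell-1$ and faithful on the Sylow $\ell$-subgroup of $Z$ for each prime $\ell$ dividing $|Z|$.

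If $z\in Z$ fixes a vertex, then $T^z$ is $Z$-invariant, and $z=1$ by Lemma \ref{normal}(b). Thus $Z$ acts freely, and so $Z\cong\widehat\Z_\pi$. Corollary \ref{vf} now applies. All finite subgroups are conjugate into $C$, so $r=1$ and we may take $A_1\ge C$. The normal subgroup $A_1\cap Z$ preserves a proper connected subgraph, so it is trivial and $A_1=C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fg}]
A prosoluble group is not large, so $K$ is an edge stabilizer by Theorem \ref{alt}. Assume now that the action is faithful and irreducible. If it is free, take $r=0$ and use Corollary \ref{action proj} and Lemma \ref{retract}(a). Otherwise there are a prime $p$ and a $p$-element $a\ne1$ fixing a vertex.

Take open normal subgroups $W_1\ge W_2\ge\cdots$ with trivial intersection, and let $N_n\le W_n$ be given by Theorem \ref{alt}(ii). We may assume $a\notin W_1$. Then $H/N_n$ is projective relative to proper non-trivial subgroups $A_{n,1},\dots,A_{n,r_n}$, one of which contains a conjugate of $aN_n$. By Lemma \ref{retract}(a), $H/N_n$ embeds in a free profinite product so that each $A_{n,i}$ is a conjugate of a free factor. Distinct conjugates of factors meet trivially \cite[Theorem 9.1.12]{RZ}, so $H/N_n$ is not conjugate into a factor. By Theorem A, either $H/N_n$ is Frobenius or all $A_{n,i}$ are pro-$p$.

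If the first case occurs infinitely often, Lemma \ref{frob} applies. Otherwise Lemma \ref{limit} applies. In both cases the remaining assertions follow from Lemma \ref{retract}(a),(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Assume that the action is faithful and irreducible. Suppose that a $p$-element $a\ne1$ and a $q$-element $b\ne1$, $p\ne q$, each fix a vertex. Let $W$ be an open normal subgroup containing neither, and apply Lemma \ref{approx} with $S=\{a,b\}$. The images of $a$ and $b$ in $L/N$ are non-trivial and of finite order, so they fix vertices of $T'$. By Theorem \ref{fg}, $L/N$ is Frobenius. Hence its quotient $H/W$ is generated by two elements. As $W$ is arbitrarily small, $d(H)\le2$, and Theorem \ref{fg} applies to $H$ itself.
\end{proof}

We finish the section with Theorem \ref{primes}. The use of cycles of two prime lengths in the next lemma is Jarden's idea \cite{J}; see also \cite{LZ2}.

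\begin{lemma}\label{cycles}
Let a finitely generated group $H$ act virtually freely on a simply connected graph, and let $X$ be as in Section 4. Let $L$ be an open subgroup and let $x_1,x_2\in X$ lie in different $L$-orbits. Suppose that a prime $p_i$ divides $|L_{x_i}|$ for $i=1,2$, and $|p_1-p_2|\ge3$. Then $\Alt(n)$, $n=\max(p_1,p_2)$, is a quotient of a subgroup of $H$.
\end{lemma}

\begin{proof}
By Lemma \ref{classes} and Corollary \ref{action proj}, every open subgroup of $H$ has property $(*)$ for the stabilizers of representatives of its orbits on $X$. Choose finite quotients $\varphi_i\colon L_{x_i}\to Q_i$ and subgroups $C_i\le Q_i$ of order $p_i$. By $(*)$, $\varphi_i$ extends to a homomorphism $\psi_i\colon L\to Q_i$ that is trivial on $L_{x_{3-i}}$. Replacing $L$ by $\psi_1^{-1}(C_1)\cap\psi_2^{-1}(C_2)$, we may assume that $L_{x_i}$ maps onto $C_i$. By $(*)$ again, there is a homomorphism $L\to\Sym(n)$ whose image contains a $p_1$-cycle and a $p_2$-cycle. This image is transitive of prime degree, hence primitive, and contains a cycle of prime length at most $n-3$. By Jordan's theorem it contains $\Alt(n)$.
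\end{proof}

\begin{proof}[Proof of Theorem \ref{primes}]
Choose $k$ such that $\Alt(k)$ is not a quotient of a subgroup of $H$. Then no quotient of a subgroup of $H$ is large. Assume that the action is faithful and irreducible. The closed sets $\{v\mid H_vW=H\}$, with $W$ open and normal, have empty intersection. So we can fix $W$ such that $H_vW\ne H$ for all $v$.

If the theorem fails, there are primes $p>\max(k,[H:W])$ and $q\ge p+6$, a $p$-element $a\ne1$ and a $q$-element $b\ne1$, each fixing a vertex. Both lie in $W$. Apply Lemma \ref{approx} to $S=\{a,b\}$ and an open normal subgroup that lies in $W$ and contains neither $a$ nor $b$. Replace $H$, $W$, $T$ by $L/N$, $(L\cap W)/N$, $T'$. By part (c) of that lemma we still have $H_vW\ne H$ for all $v$. Now Corollary \ref{vf} applies, and we may take $a$ and $b$ of orders $p$ and $q$. Let $x_a,x_b\in X$ be the components containing $T^a$ and $T^b$.

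Suppose that $A=H_{x_b}$ is finite. Then it fixes a vertex, so $AW\ne H$ and $W$ has at least two orbits on $Hx_b$. Choose $x\in Hx_b\setminus Wx_a$. Since $W_x$ contains a conjugate of $b$, Lemma \ref{cycles} applies to $W$, $x_a$, $x$ and gives a contradiction.

Suppose that $A$ is infinite. It has infinite index, so there is an open normal subgroup $M$ with $[H:AM]>q$. Let $\ell$ be a prime dividing $|A\cap M|$, and choose $c\in\{a,b\}$ whose order differs from $\ell$ by at least $3$. The group $L=M\langle c\rangle$ has at least two orbits on $Hx_b$. Choose $x\in Hx_b\setminus Lx_c$. Then $\ell$ divides $|L_x|$, and Lemma \ref{cycles}, applied to $L$, $x_c$, $x$, again gives a contradiction.
\end{proof}

\section{Pro-$p$ subgroups}

\begin{proof}[Proof of Theorem \ref{prop}(i)]
A profinite tree is $\calS$-simply connected and a pro-$p$ group is not $\calS$-large. So Theorem \ref{alt}, which we proved for every $\C$, applies with $\C=\calS$. Its part (i) shows that $K$ is an edge stabilizer. Its part (ii), Lemma \ref{limit} and Lemma \ref{retract}(c) give the decomposition.
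\end{proof}

Part (ii) of Theorem \ref{prop} is the case $K_0=1$ of the next proposition.

\begin{prop}\label{graph}
Let a pro-$p$ group $H$ act on a profinite tree $T$, and let $K_0$ be a normal subgroup acting trivially, with $d=d(H/K_0)$ finite. Then $H$ is the fundamental pro-$p$ group of a finite graph of groups with at most $d$ edges, whose vertex and edge groups are stabilizers of vertices and edges of $T$, and every vertex stabilizer is conjugate into a vertex group. If $H/K_0$ does not act freely, we can arrange that there are at most $d-1$ edges and that every vertex group properly contains $K_0$.
\end{prop}

\begin{proof}
We use induction on $d$. If $H$ fixes a vertex, take a single vertex. Otherwise let $D$ be the minimal invariant subtree. By Theorem \ref{prop}(i), applied to $H/K_0$, we have $K=H_e$ for an edge $e$, and
$$H/K=A_1\amalg^p\dots\amalg^pA_r\amalg^pF.$$
A factor $A_i$ acting freely on $D$ is free pro-$p$, by Corollary \ref{action proj} and Lemma \ref{retract}(c), and we absorb it into $F$. Let $s$ be the rank of $F$, so that $\sum_id(A_i)+s\le d$, and let $t_1,\dots,t_s\in H$ map to a basis of $F$.

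If $r=0$, then $K$ is the stabilizer of every point of $D$. Take one vertex and $s$ loops, all with group $K$, the loops being attached by the identity and by conjugation by $t_j$. If $H/K_0$ does not act freely on $T$, then $K\ne K_0$ by Lemma \ref{normal}(a). In that case $s<d$, since an epimorphism from a $d$-generated pro-$p$ group onto a free pro-$p$ group of rank $d$ is injective.

Suppose $r\ge1$, and let $B_i$ be the preimage of $A_i$ in $H$. As $A_i$ is a proper free factor, $d(A_i)<d$. Apply the inductive hypothesis to the action of $B_i$ on $D$, with $K$ in place of $K_0$. It gives a graph of groups $\Delta_i$ with at most $d(A_i)-1$ edges, whose vertex groups properly contain $K$.

If $m\in D$ and $(B_i)_m\ne K$, then $H_m/K$ meets $A_i$ non-trivially and is conjugate into some $A_j$. Distinct conjugates of the free factors meet trivially, so $H_m=(B_i)_m$. Since also $K=H_e$, all vertex and edge groups of $\Delta_i$ are stabilizers in $H$. By Lemma \ref{normal}(a), each vertex stabilizer of $H$ is conjugate into a vertex group of some $\Delta_i$.

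Join $\Delta_1$ to each other $\Delta_i$ by an edge with group $K$, and add $s$ loops with group $K$ as before. The fundamental pro-$p$ group $\Pi$ of the resulting graph of groups maps onto $H$. The group $K$ is normal in $\Pi$ and is mapped injectively, and the induced map $\Pi/K\to H/K$ is an isomorphism. So $\Pi=H$. The number of edges is at most $\sum_i(d(A_i)-1)+(r-1)+s\le d-1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{access}]
We may assume that $H$ fixes no vertex and, by Lemma \ref{normal}(a), that the action is faithful and irreducible. If the action is free, or we are in the Frobenius case of Theorem \ref{fg}, there is one class. Otherwise every maximal vertex stabilizer is conjugate into one of the pro-$p$ groups $A_i$ that do not act freely. By Proposition \ref{graph} it is conjugate to a vertex group of a connected graph of groups for $A_i$ with at most $d(A_i)$ vertices. Finally, $\sum_id(A_i)\le d(H)$.
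\end{proof}

\begin{proof}[Proof of Corollary \ref{vfree}]
The profinite completion of a finitely generated virtually free group is the fundamental group of a finite graph of finite groups. So its subgroups act on a simply connected graph with finite stabilizers. Necessity follows for pro-$p$ groups from Theorem \ref{prop}(i) by induction on the number of generators, and then for prosoluble groups from Theorem \ref{fg} and Lemma \ref{retract}(a) with $\C=\calS$.

Conversely, let $\mathcal E$ be the class of groups that embed in such completions. It contains the finite groups and the free profinite groups of finite rank. It is closed under finite free profinite products, since $A\amalg B$ embeds in $A'\amalg B'$ when $A\le A'$ and $B\le B'$ \cite[Corollary 9.1.7]{RZ}. If $K$ is a finite normal subgroup of $H$ and $H/K\in\mathcal E$, then $H\in\mathcal E$, because $H$ embeds in $H/K\times H/W$ for a suitable open normal $W$.

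If $A$ and $B$ are finitely generated pro-$p$ groups, conjugating them into one Sylow subgroup of $A\amalg B$ gives a homomorphism $A\amalg^pB\to A\amalg B$. Its composite with the projection back to $A\amalg^pB$ is onto, and hence injective. So $\calK_p\subseteq\mathcal E$. The free prosoluble products in the statement embed in the free profinite products of the same factors by \cite[Corollary 1.7]{Z}, and $F$, being projective, embeds in a free profinite group of finite rank. Finally, $\widehat\Z_\pi\rtimes C$ embeds in $C\amalg C$ by \cite[Corollary 5.2]{GH}.
\end{proof}

We record two further consequences of Theorem \ref{prop}. The second shows that the embedding of free pro-$p$ products in free profinite products has no analogue for amalgams over non-normal subgroups.

\begin{coro}\leavevmode
\begin{enumerate}[(a)]
\item A finitely generated pro-$p$ group acts on a profinite tree without a fixed vertex if and only if it maps onto $\Z_p$ or onto $C_p\amalg^pC_p$.
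\item Let $H=A\amalg^p_CB$ be a proper amalgamated free pro-$p$ product of finite $p$-groups with $A\ne C\ne B$. Then $H$ embeds in the profinite completion of a finitely generated virtually free group if and only if $C$ is normal in both $A$ and $B$.
\end{enumerate}
\end{coro}

\begin{proof}
(a) Necessity is Theorem \ref{prop}(i). Conversely, these two groups are infinite and embed in $\widehat\Z$ and $C_p\amalg C_p$, which act on profinite trees with finite stabilizers.

(b) If $C$ is normal, then $H\in\calK_p$. Conversely, apply Theorem \ref{prop}(i) to an action with finite stabilizers. The finite normal subgroup $K$ lies in the maximal finite subgroups $A$ and $B$, hence in $C$. If $K\ne C$, then $A/K$ and $B/K$ lie in the same conjugate of some $A_i$. This is impossible because they generate $H/K$.
\end{proof}

\begin{rem}
Finite generation cannot be dropped from Theorem \ref{prop}(i). Let $P$ be a Sylow $p$-subgroup of the profinite completion $\widehat F_2\amalg_{\widehat\Z}\widehat F_2$ of the surface group of genus $2$. Passing to the limit over the open subgroups containing $P$, we see that $H^2(P,\F_p)=\F_p$ and that the cup product on $H^1(P,\F_p)$ is non-degenerate. So $P$ fixes no vertex, and it is neither $\Z_p$ nor a non-trivial free pro-$p$ product. On the other hand, $P$ maps onto the pro-$p$ surface group, injectively on the edge stabilizers, and that group has no non-trivial procyclic normal subgroup. So $K=1$.
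\end{rem}

\end{document}
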